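\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\MW{{\rm MW}}
\newcommand\W{{\rm W}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cT{{\mathcal T}}
\newcommand\cB{{\mathcal B}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\sS{{\mathsf S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{The exact logarithmic loss in the magnetic Weyl formula for the generic
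4-dimensional Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the 4-dimensional Schr\"odinger operator with a generic strong magnetic field
of full rank and an arbitrary smooth potential we prove the magnetic Weyl formula,
without a correction term, with the remainder
$O\bigl((\mu^{-1}h^{-3}+\mu^2h^{-2})\log^2(2+1/\mu h)\bigr)$. Here $h$ is the Planck
constant and $\mu$ is the intensity of the field, $h^{-\delta}\le\mu\lesssim h^{-1}$.
We also prove that at $\mu\asymp h^{-1/3}$ the squared logarithm cannot be replaced
by any smaller function. This disproves a conjecture of Ivrii.
\end{abstract}

\section{Introduction}

For a magnetic field of full rank in even dimension $d$, Ivrii \cite{I2} proved the
magnetic Weyl formula with the remainder $O(\mu^{-1}h^{1-d})$ under a
microhyperbolicity condition. That condition is not generic, and in \cite{I1} he asked
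what survives when only the field is generic. For fields of full rank the second part
of his conjecture is the following.

\begin{conjecture}[\cite{I1}]
Let the metric be fixed, let the vector potential lie outside a certain closed nowhere
dense set, and let the scalar potential be arbitrary. Then for $\mu\lesssim h^{-1}$ the
magnetic Weyl formula holds with the remainder
$O(\mu^{-1}h^{1-d}+\mu^{d/2}h^{-d/2})$.
\end{conjecture}

The first main theorem of \cite{I1} (see also the book \cite{I3}) gives this remainder
for $d=4$, but only after a correction term is added to the main part. According to
\cite{I1} the correction may be omitted outside the window
\begin{equation}\label{window}
h^{-1/3+\delta}\le\mu\le h^{-1/3-\delta}.
\end{equation}
Inside the window, omitting it costs an arbitrarily small power of $h$, or an
unspecified power of $|\log h|$ under conditions of finite type on the potential.
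Ivrii suspected that it costs nothing and left the question open. We show that there is
a cost, and we determine it.

The operator is
\begin{equation}
A=\sum_{j,k=1}^4P_jg^{jk}(x)P_k-V(x),\qquad P_j=hD_j-\mu V_j(x),
\end{equation}
in a domain of $\bR^4$, with smooth real coefficients and a positive definite matrix
$(g^{jk})$. (The factor $\frac12$ of \cite{I1} plays no role at the energy $0$.) We take
any self-adjoint realization with $A\ge-C_0$, and $e(x,y,\tau)$ is the kernel of its
spectral projector. Let $F=d\sum V_j\,dx_j$ and let $\pm if_1,\pm if_2$ be the
eigenvalues of $(\sum_lg^{jl}F_{lk})$. We fix a closed ball $\Omega$ in the domain, assume
that
\begin{equation}\label{rank}
f_1\ge f_2>0\quad\text{on }\Omega,
\end{equation}
and take a real smooth $\psi$ supported inside $\Omega$. The words ``open'' and ``dense''
refer to the $C^\infty(\Omega)$ topology on the potentials $(V_j)$ satisfying
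(\ref{rank}). With $g=\det(g^{jk})^{-1}$ and the Heaviside function $\theta$, put
\begin{align}
\cE^\MW&=(2\pi)^{-2}\mu^2h^{-2}f_1f_2\sqrt g\sum_{n_1,n_2\ge0}
\theta\bigl(V-(2n_1+1)\mu hf_1-(2n_2+1)\mu hf_2\bigr),\\
\cE^\W&=(32\pi^2)^{-1}h^{-4}V_+^2\sqrt g,\\
\cR^\MW&=\int\bigl(e(x,x,0)-\cE^\MW\bigr)\psi\,dx,\qquad
\cR^\W=\int\bigl(e(x,x,0)-\cE^\W\bigr)\psi\,dx,
\end{align}
and let $L=\log(2+1/\mu h)$.

\begin{theorem}\label{upper}
Let $(g^{jk})$ and $\delta>0$ be fixed. There is an open dense set of potentials $(V_j)$,
given by $(\ref{G1})$ and $(\ref{G2})$ below, such that for every smooth $V$ and for
$h^{-\delta}\le\mu\le C_0h^{-1}$
\begin{equation}\label{main}
|\cR^\MW|+|\cR^\W|\le C\bigl(\mu^{-1}h^{-3}+\mu^2h^{-2}\bigr)L^2.
\end{equation}
If $\supp\psi$ does not meet the resonance surfaces (the set $\Xi$ of subsection
\ref{s-geom}), then
\begin{equation}\label{main2}
|\cR^\MW|+|\cR^\W|\le C\bigl(\mu^{-1}h^{-3}+\mu^2h^{-2}L^2\bigr).
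\end{equation}
The constant depends on $V$ only through bounds for finitely many derivatives.
\end{theorem}

\begin{theorem}\label{lower}
Let $(g^{jk})$ be fixed. For each $(V_j)$ in a dense set there is $\psi\ge0$, supported
away from the resonances, with the following properties.

{\rm(i)} For every $l$ there is $c_l>0$ such that for every small $b>0$ one can find
$\mu,h$ with $\mu h=b$, $\frac12\le\mu^3h\le1$, and a smooth $V$ with
$\|V-f_1\|_{C^l}\le C_lb^{1/2}$ near $\supp\psi$, for which
\[
|\cR^\MW|\ge c_l\,\mu^2h^{-2}L^2 .
\]

{\rm(ii)} For every positive function $\omega(h)=o(\log^2h)$ there are one smooth $V$ and a
sequence $(\mu,h)$ with $h\to0$, $\frac12\le\mu^3h\le1$, along which
\[
\frac{|\cR^\MW|}{(\mu^{-1}h^{-3}+\mu^2h^{-2})\,\omega(h)}\to\infty .
\]
\end{theorem}

A dense set meets the complement of every closed nowhere dense set. Taking $\omega=1$ we
obtain

\begin{corollary}
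The conjecture is false for $d=4$, whatever the metric. In particular the correction term
in the first main theorem of \cite{I1} cannot be omitted.
\end{corollary}

\begin{remark}
(i) Theorem \ref{upper} improves on \cite{I1} in the window (\ref{window}). Outside the
window the estimate stated in \cite{I1} has no logarithm and is better than (\ref{main}).
We neither use nor reprove it. We have not determined whether a logarithm is needed at the
first term of (\ref{main}) near the resonance surfaces.

(ii) The conditions of genericity differ from those of \cite{I1}, where $\{f_1=f_2\}$ is
taken to be a surface. This set is the zero set of a section of a bundle of rank $3$, so
generically it is a curve.

(iii) The expression $\cE^\MW$ counts lattice points in a triangle, a problem which goes
back to Hardy and Littlewood \cite{HL}. The factor $L^2$ comes from averaging the
discrepancy over the slope $f_2/f_1$; compare the mean sum of partial quotients in
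\cite{YK}. A smooth $V$ can be tuned to this discrepancy. The true Landau levels are shifted
by an amount of order $\mu^{-2}$. At $\mu\asymp h^{-1/3}$ this shift is comparable with their
spacing $\mu h$, and it destroys the tuning.
\end{remark}

\paragraph{Plan of the paper.} Section \ref{s1} describes the generic field and reduces the
problem to estimates for a model operator. The division into zones and the Tauberian scheme
follow \cite{I1}. Section \ref{s2} constructs the canonical form, using the reduction of
\cite{I2,RV,Mo} and Neishtadt's exponential averaging \cite{Ne}. Section \ref{s3} estimates
$\cR^\W$, and section \ref{s4} passes to $\cR^\MW$. Theorem \ref{lower} is proved in section
\ref{s5}.

\section{Geometry and Preliminary Analysis}\label{s1}

Throughout,
\begin{equation}
b=\mu h,\qquad\varepsilon=\mu^{-1},\qquad\ell=\varepsilon+b^{1/2},\qquad
\sigma=f_2/f_1,\qquad\kappa=|\nabla\sigma|,
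\end{equation}
so that $\mu^{-1}h^{-3}=b\varepsilon^2h^{-4}$ and $\mu^2h^{-2}=b^2h^{-4}$. We assume that $b$
is small; otherwise Theorem \ref{upper} is the rough bound $O(h^{-4})$ for each of the terms.
We fix an integer $M\ge\max(9,1+2/\delta)$. Then $\varepsilon\le b^\delta$ and
$\varepsilon^{M-1}\le b^2$. The letters $c$ and $C$ denote small and large positive constants,
and $\|t\|$ is the distance from a number $t$ to $\bZ$.

\subsection{Geometry}\label{s-geom}

A fraction $q_2/q_1\le1$ in lowest terms is \emph{resonant} if $q_1+q_2\le M$. Orient $\Omega$
by $F\wedge F$ and split $F=F^++F^-$ into its self-dual and anti-self-dual parts. Up to a common
factor $|F^\pm|=f_1\pm f_2$, so $\Sigma=\{\sigma=1\}$ is the zero set of $F^-$. The conditions of
genericity are
\begin{gather}
F^-\text{ is transversal to the zero section},\label{G1}\\
\text{off $\Sigma$ the critical points of $\sigma$ are non-degenerate, with non-resonant
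values}.\label{G2}
\end{gather}
Let $\Upsilon$ be the set of these critical points and $\Xi$ the set where $\sigma<1$ is
resonant. Put $d(x)=\min\bigl(1,\dist(x,\Sigma\cup\Upsilon\cup\Xi)\bigr)$.

\begin{proposition}\label{geom}
Conditions $(\ref{G1})$, $(\ref{G2})$ define an open dense set. Under them $\Sigma$ is a curve,
$\Upsilon$ is finite, $\Xi$ is a hypersurface, and these sets are disjoint. Near $\Sigma$ we
have $1-\sigma\asymp d$. Near $\Upsilon$ we have $\kappa\asymp d$, and elsewhere
$\kappa\asymp1$. For every function $G\ge0$
\begin{equation}\label{coarea}
\int G(\sigma(x))\,\kappa^{-1}dx\le C\int_0^1G(u)\,du .
\end{equation}
If the integral is restricted to the zone $\{d\asymp\gamma\}$ near $\Sigma$ or $\Upsilon$, then
$C$ may be replaced by $C\gamma$.
\end{proposition}

\begin{proof}
Add to the $V_j$ polynomials of degree at most $2$. The linear ones change $F$ by an arbitrary
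constant form, so they vary $F^-(x)$ and, off $\Sigma$, $\sigma(x)$ freely. Take linear
coordinates centred at $x\notin\Sigma$, orthonormal there, with
$F(x)=f_1dx_1\wedge dx_2+f_2dx_3\wedge dx_4$. The closed forms $x_j\,dx_1\wedge dx_2$ ($j=1,2$)
and $x_j\,dx_3\wedge dx_4$ ($j=3,4$) come from quadratic polynomials, and they change
$d\sigma(x)$ by non-zero multiples of $dx_j$. By the parametric transversality theorem both
conditions hold for almost all polynomials.

Since $\sigma=(|F^+|-|F^-|)/(|F^+|+|F^-|)$, condition (\ref{G1}) gives $1-\sigma\asymp d$ and
$\kappa\asymp1$ near $\Sigma$, stably under perturbations. Openness and the geometric statements
follow.

A ball of radius $c\gamma$ in $\{d\asymp\gamma\}$ contributes at most
$C\gamma^3\kappa^{-2}\int G$ to (\ref{coarea}), by the coarea formula. The zone is covered by
$O(\gamma^{-1})$ such balls near $\Sigma$ and by $O(1)$ balls near $\Upsilon$. Away from these
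two sets $\sigma$ is a submersion.
\end{proof}

\subsection{Calculus}

In the variable $z=\mu x$ the operator $A$ is a $b$-differential operator. Its Weyl symbol is
\[
a=\sum g^{jk}p_jp_k-V,\qquad p_j=\xi_j-\mu V_j,
\]
plus $h^2$ times a smooth function of $x$. The derivatives of $a$ in $X=(z,\xi)$ are bounded
where $|p|$ is bounded. We write $\Op$ for the Weyl quantization and $S$ for the class of
functions with bounded derivatives, and we use the standard calculus \cite{DS,Zw}.

We need Egorov's theorem in the following form. Let $G_t$ be real with
$\int\sup|\partial^\alpha G_t|\,dt\le C_\alpha$ for $|\alpha|\ge2$, let $U$ be its propagator and
$\Psi$ its Hamiltonian flow. Then for $H\in S$
\begin{equation}\label{egorov}
U^*\Op(H)U=\Op(H\circ\Psi+b^2r),\qquad r\in S,
\end{equation}
and modulo $O(b^\infty)$ the symbol $r$ is supported in $\supp(H\circ\Psi)$.

\begin{proposition}\label{wkb}
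Let $H\in S$ be real. For small $|t|$ we have
$e^{it\Op(H)/b}=\Op(e^{i\Phi/b}\mathsf c)+O(|t|b^\infty)$ in norm, where
\begin{equation}
\Phi=tH+t^3\langle N\nabla H,\nabla H\rangle,\qquad\mathsf c=1+t^2\mathsf c'.
\end{equation}
The matrix $N$ and the function $\mathsf c'$ belong to $S$ and depend smoothly on $t$ and on any
parameters in $H$.
\end{proposition}

\begin{proof}
Left multiplication by $\Op(H)$ acts on Weyl symbols as the pseudodifferential operator with the
symbol $H(X+\frac12\mathsf JX^*)$, where $X^*$ is dual to $X$ and $\mathsf J$ is the symplectic
matrix. The WKB construction for this operator gives $\mathsf c$ and $\Phi$, with
$\partial_t\Phi=H(X+\frac12\mathsf J\nabla\Phi)$ and $\Phi|_{t=0}=0$. The error is estimated by
the Calder\'on--Vaillancourt theorem and Duhamel's formula.

Differentiation gives $\partial_t\nabla\Phi=(1+tN_1)\nabla H+N_2\nabla\Phi$, hence
$\nabla\Phi=t(1+tN_3)\nabla H$, with $N_j\in S$. Insert this in the equation for $\Phi$ and use
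$\langle\nabla H,\mathsf J\nabla H\rangle=0$. Finally $\partial_t\mathsf c=0$ at $t=0$ because
$H\#1=H$.
\end{proof}

A real function $\varphi(x)$ is \emph{adapted} to a ball of radius $\gamma\ge\ell$ if it is
supported there and $|\partial^\alpha\varphi|\le C_\alpha\gamma^{-|\alpha|}$. Take a real
$\chi\in C_0^\infty(\bR)$ equal to $1$ on a large interval containing $[-C_0,1]$ and put
\begin{equation}
Q=\chi(A)\varphi,\qquad\cT_A(\phi)=h^4\gamma^{-4}\Tr\bigl(Q^*\phi(A)Q\bigr).
\end{equation}
This is a positive measure of bounded mass in the spectral variable $\lambda$, and
$\cT_A(\theta(-\lambda))=h^4\gamma^{-4}\int\varphi^2e(x,x,0)\,dx$. Trace norms are always divided
by $(\gamma/h)^4$ and Hilbert--Schmidt norms by $(\gamma/h)^2$, and \emph{negligible} means
$O(b^\infty)$. Modulo a negligible operator $QQ^*=\Op(m)$, where
\[
m=m_0+O(b^2),\qquad m_0=\varphi^2\chi(a)^2,
\]
and $m$ is supported in $\supp m_0$.

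\subsection{Short times}

Fix an even Schwartz function $\rho$ with $\hat\rho\in C_0^\infty(-1,1)$ and $\hat\rho=1$ on
$[-\frac12,\frac12]$. Fix also a Schwartz function $\rho_+\ge0$, positive on $[0,1]$, with
$\supp\hat\rho_+\subset[-\frac12,\frac12]$. Put $\Theta_T(\lambda)=\int_{T\lambda/b}^\infty\rho$ and
\begin{equation}
n_A(T)=\sup_\tau\cT_A\bigl(\langle T(\lambda-\tau)/b\rangle^{-2}\bigr)
\asymp\sup_\tau\cT_A\bigl(\rho_+(T(\lambda-\tau)/b)\bigr).
\end{equation}
Let $\cT^\W=h^4\gamma^{-4}\int\varphi^2\cE^\W dx$.

\begin{proposition}\label{short}
For a small constant $T_0$ we have $n_A(T_0)\le Cb$ and
$\cT_A(\Theta_{T_0})=\cT^\W+O(b\varepsilon^2+b^2L)$. Consequently
$\cT_A(\theta(-\lambda))=\cT^\W+O(b)$.
\end{proposition}

\begin{proof}
Include the term with $h^2$ in $V$; this changes $\cT^\W$ by $O(h^2)$. By (\ref{egorov}) and
Duhamel's formula we may cut off $a$ far from $\supp m$. Then for $|t|\le T_0$
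\[
\cT_A(e^{it\lambda/b})=(2\pi\gamma)^{-4}\iint m\,e^{i\Phi/b}\mathsf c\,d\xi\,dx+O(|t|b^\infty).
\]
Let $\Phi_s=ta+s(\Phi-ta)$, $0\le s\le1$. The function $\Phi_s/t$ is uniformly convex in $\xi$.
Since $|\nabla a|\le C(|p|+\varepsilon)$, at its critical point $\xi_s$ we have
$|\nabla a|\le C\varepsilon$. Put $\iota=\min(1,b/|t|)$. For $k\in S$ supported in $|p|\le C$ the
stationary phase method gives
\[
\Bigl|\int e^{i\Phi_s/b}k\,d\xi\Bigr|\le C\iota^2\bigl(|k(\xi_s)|+\iota\bigr).
\]
Hence $|\cT_A(e^{it\lambda/b})|\le C\iota^2+O(b^\infty)$, and integration in $t$ gives the bound
for $n_A(T_0)$.

Differentiating in $s$, we see that replacing $e^{i\Phi/b}\mathsf c$ by $e^{ita/b}$ costs
$C\iota^2(t^2+b^{-1}\varepsilon^2|t|^3)$. The integral of this against $dt/|t|$ over
$|t|\le T_0$ is $O(b^2L+b\varepsilon^2)$. So it remains to compute
$\int m\,\Theta_{T_0}(a)\,d\xi$. Up to $O(b^2)$ this is $\frac{\pi^2}2\varphi^2\sqrt g$ times the
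mollification of $V_+^2$ at the scale $b$ by the even function $\rho$, and this mollification is
$V_+^2+O(b^2)$. The last assertion follows from
$|\theta(-\lambda)-\Theta_T(\lambda)|\le C\langle T\lambda/b\rangle^{-2}$.
\end{proof}

\subsection{Models}

Extend $A$ by zero to $L^2(\bR^4)$. From now on $T$ and $T_1$ are of the form $2^jT_0$, $j\ge0$. A
self-adjoint operator $B$ is a \emph{model up to the time} $T_1\le C/b$ if there is a bounded
operator $\Pi$, mapping into the domains of $A$ and $B$, such that $\|(A-B)\Pi\|\le Cb^2$ and
\[
(1-\Pi)e^{itB/b}Q,\qquad[B,\Pi]e^{itB/b}Q
\]
are negligible in the Hilbert--Schmidt norm for $|t|\le2T_1$. Below, $\Pi$ is always a
pseudodifferential cut-off equal to $1$ on a neighbourhood of the trajectories issued from
$\supp m$.

Define $\cT_B$ and $n_B$ with the same $Q$. We have $\Theta_{2T}-\Theta_T=\phi_0(T\lambda/b)$, where
$\hat\phi_0$ is smooth and supported in $\frac12\le|t|\le2$. Let
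\begin{equation}
J(T)=\sup_{\tau,\phi}\bigl|\cT_B\bigl(\phi(T(\lambda-\tau)/b)\bigr)\bigr|,
\end{equation}
where $\hat\phi$ runs over a fixed, sufficiently large, bounded set of smooth functions with this
support.

\begin{proposition}\label{taub}
If $B$ is a model up to the time $T_1$, then
\begin{equation}\label{tauber}
\cT_A(\theta(-\lambda))=\cT^\W+\sum_{T<T_1}\cT_B\bigl(\phi_0(T\lambda/b)\bigr)
+O\Bigl(\frac b{T_1}+b\varepsilon^2+b^2L+\max_{T<T_1}J(T)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $T\le T_1$, $A'=T(A-\tau)/b$, $B'=T(B-\tau)/b$ and $R=(A'-B')\Pi$, so that $\|R\|\le CbT$. Let
$\hat\phi\in C_0^\infty([-2,2])$. By Duhamel's formula $\phi(A')Q-\phi(B')Q$ equals
$\mathcal I_\phi Q$ up to a negligible operator, where
\[
\mathcal I_\phi=\frac i{2\pi}\int\hat\phi(t)\int_0^te^{i(t-s)A'}Re^{isB'}\,ds\,dt,
\qquad\|\mathcal I_\phi\|\le C_\phi\|R\|.
\]
This is the Birman--Solomyak double operator integral of the divided difference of $\phi$. With
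$\phi_j=(\lambda-i)^j\phi$, an identity between divided differences gives
\[
(A'-i)\,\mathcal I_\phi\,(B'-i)=\mathcal I_{\phi_2}-\phi_1(A')R-R\phi_1(B').
\]
By the Cauchy--Schwarz inequality, for the function $\phi(T(\lambda-\tau)/b)$ we get
\begin{equation}\label{stab}
|\cT_A-\cT_B|\le CbT\bigl(n_A(T)n_B(T)\bigr)^{1/2}+O(b^\infty).
\end{equation}
Since $bT\le C$, the choice $\phi=\rho_+$ shows that $n_A(T)\asymp n_B(T)$ up to negligible terms.

Decompose the Fourier transform of $\rho_+(T\lambda/b)$ dyadically in $t$. Using Proposition
\ref{short} for the piece $|t|\le T_0$ we obtain
\[
n_B(T)\le\frac{Cb}T+C\sum_{T'<T}\frac{T'}TJ(T')\le\frac{Cb}T+C\max J .
\]
Now write
$\theta(-\lambda)=\Theta_{T_0}+\sum_{T<T_1}\phi_0(T\lambda/b)+(\theta(-\lambda)-\Theta_{T_1})$. The
first term is given by Proposition \ref{short}, and the last one contributes $O(n_A(T_1))$. The
errors (\ref{stab}) in the sum add up to $C(b^2L+bT_1\max J)$.
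\end{proof}

\section{Canonical Form}\label{s2}

By (\ref{egorov}), canonical transformations are quantized with an error $O(b^2)$, and a model
tolerates such an error. So only classical normal forms are needed.

\subsection{Precanonical form}

We use canonical coordinates $(y/\varepsilon,\zeta)$ with $y\in\bR^4$, $\zeta\in{\mathbb C}^2$, and
the actions $I_j=|\zeta_j|^2$. The operator $\Op(I_j)$ has the eigenvalues $b(2n+1)$, $n\ge0$. The
Poisson bracket is $\{\,,\}_\zeta+\varepsilon^2\{\,,\}_y$. The flows of $I_1,I_2$ form a torus, and a
bar denotes the average over it. Let $f=(f_1,f_2)$.

\begin{proposition}\label{pre}
Near every $\bar x$ there are such coordinates, in which $x=x(y)+O(\varepsilon)$ with a diffeomorphism
$x(y)$ and, for $|\zeta|\le C$,
\begin{equation}\label{precan}
a=H_y(\zeta)-V(y)+\sum_{j=1}^{M-2}\varepsilon^ja_j(y,\zeta)+O(\varepsilon^{M-1}).
\end{equation}
Here functions of $x$ are evaluated at $x(y)$, and $a_j$ is a polynomial in $\zeta$ with the parity of
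$j$ and smooth coefficients. Moreover:

{\rm(i)} if $\bar x\notin\Sigma\cup\Xi$, then $H_y=f\cdot I$ and the $a_j$ depend on $(y,I)$ only;

{\rm(ii)} if $\bar x\in\Xi$ and $\sigma(\bar x)=q_2/q_1$, then $H_y=f\cdot I$ and the $a_j$ are
invariant under the flow of $K=q_1I_1+q_2I_2$;

{\rm(iii)} if $\bar x\in\Sigma$, then $H_y$ is a Hermitian form with the eigenvalues $f_1,f_2$, and the
$a_j$ are invariant under the flow of $K=I_1+I_2$.

\noindent In cases {\rm(i)} and {\rm(iii)} $a_1=0$. The transformation is composed of an affine map and
of flows to which $(\ref{egorov})$ applies.
\end{proposition}

\begin{proof}
This is the reduction of \cite{I2,Mo}; we recall it. In the variables $(x,\varepsilon\xi)$ the manifold
$\{p=0\}$ is symplectic and does not depend on $\varepsilon$. On its symplectic normal bundle the Hessian
of $\sum g^{jk}p_jp_k$ has the frequencies $f_1,f_2$, and its polar decomposition gives a smooth complex
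structure for which it is Hermitian. Choose a unitary frame, which off $\Sigma$ diagonalizes the Hessian.
The Darboux--Weinstein theorem gives canonical coordinates $(y,\varepsilon\zeta)$ with this normal frame.
Locally such a map is an affine map composed with a compactly supported Hamiltonian isotopy. After the
dilation by $\varepsilon^{-1}$ the generator of the isotopy has bounded derivatives of order $\ge2$.

Taylor's formula gives (\ref{precan}) with $\deg a_j\le j+2$. On polynomials of degree at most $M$ with
zero average (over the torus in case (i), over the flow of $K$ otherwise) the map
$\{H_y,\cdot\}_\zeta$ is invertible at $\bar x$, hence nearby. So the non-invariant parts of
$a_1,\dots,a_{M-2}$ are removed one after another by flows with generators $\varepsilon^jG_j(y,\zeta)$.
These flows preserve the bounds for the degrees and the parities. An odd polynomial has zero average in
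cases (i) and (iii).
\end{proof}

We cover $\Omega$ by finitely many small neighbourhoods of this kind. In cases (ii) and (iii) we then have
$|q_2f_1-q_1f_2|\asymp d$, with $q_1=q_2=1$ in case (iii).

For a ball of radius $\gamma$ with the centre $x(y_0)$ put
\begin{equation}
y=y_0+\gamma y',\qquad\beta=\varepsilon/\gamma\le1,\qquad\hbar=b\beta^2.
\end{equation}
Let $\sS\subset S$ be the class of functions with bounded derivatives in $(y',\zeta)$. The bracket is now
$\{\,,\}_\zeta+\beta^2\{\,,\}_{y'}$, and the Planck constant for $y'$ is $\hbar$. The calculus and
(\ref{egorov}) hold in $\sS$ uniformly in $\beta$. The function $m_0$ belongs to $\sS$ and is supported in
a fixed bounded set. The formulas below hold on a fixed larger set
$\mathcal U=\{|y'|\le C,\ |\zeta|\le C\}$, the remainders are understood in $\sS$, and the generators are
cut off outside $\mathcal U$. We do not change notation after conjugations. In $\cT_B(\phi)$ with bounded
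$\phi$ we replace $m$ by $m_0$, at the cost $O(b^2)$.

\subsection{Regular balls}

A ball with the centre $x_0$ is \emph{regular} if its radius is $\gamma=c\,d(x_0)$ and
\begin{equation}\label{regular}
\dist(x_0,\Sigma)\ge\ell^{2/3},\qquad\dist(x_0,\Upsilon)\ge\ell^{1/2},\qquad
\dist(x_0,\Xi)\ge C_1\ell L .
\end{equation}
We choose $c$ small with respect to the size of $\mathcal U$, and then $C_1$ large. Note that
$\beta^2\ll\kappa$ on such a ball.

\begin{proposition}\label{canon}
On a regular ball a further canonical transformation, to which $(\ref{egorov})$ applies in $\sS$, gives
$a=E+O(b^2)$, where
\begin{equation}\label{E}
E(y',I)=f(y)\cdot I-V(y)+\gamma\beta^2R(y',I)
\end{equation}
and $R$ has bounded derivatives.
\end{proposition}

\begin{proof}
In case (i) of Proposition \ref{pre} there is nothing to do. Otherwise drop the remainder in
(\ref{precan}), put $\alpha=f_2(y_0)/q_2$ and
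\[
H=\gamma^{-1}\bigl(a-\alpha K+V(y_0)\bigr),\qquad
H_0=\gamma^{-1}\bigl(f\cdot I-V-\alpha K+V(y_0)\bigr).
\]
Both belong to $\sS$ on $\mathcal U$. All our generators will commute with $K$, so it suffices to
normalize $H$.

In case (ii) $H=H_0+\beta a_1+O(\beta^2)$ and $\bar a_1=0$. In case (iii) the traceless part of
$\gamma^{-1}H_y$ belongs to $\sS$ and its eigenvalues are separated. It is diagonalized by a matrix
$u_0e^{Y(y')}$, where $u_0$ is constant and unitary and $Y\in\sS$ is skew-Hermitian. The flows of the
corresponding Hermitian forms in $\zeta$ perform this rotation up to $O(\beta^2)$ and move $y'$ by
$O(\beta^2)$. After them $H=H_0+O(\beta^2)$.

On $K$-invariant functions $\{H_0,\cdot\}_\zeta=\omega\{I_1,\cdot\}_\zeta$, where
$\omega=\gamma^{-1}(f_1-q_1f_2/q_2)$ and $|\omega|\asymp1$. So for a $K$-invariant $P$ the equation
$\{G,H_0\}_\zeta=\bar P-P$ is solved by an integral over the flow of $I_1$, and $|G|\le C\sup|P|$. Let
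$H=H_0+Z+P$ with $Z=\bar Z$, and let $\Psi_t$ be the flow of $G$. Then
$H\circ\Psi_1=H_0+(Z+\bar P)+P'$, where
\[
P'=\int_0^1\Bigl(\bigl(\bar P-P+\beta^2\{G,H_0\}_{y'}+\{G,Z+P\}\bigr)\circ\Psi_t-(\bar P-P)\Bigr)dt .
\]
After one step $Z$ and $P$ are $O(\beta^2)$, and each further step multiplies the order of $P$ by
$\beta^2$. If $\beta\le\varepsilon^{1/4}$, a bounded number of steps gives $P=O(b^2)$. By
(\ref{regular}) this covers case (iii).

Otherwise $\gamma\le\varepsilon^{3/4}$. At the cost $O(b^2)$ we first replace the coefficients of $H$ by
their Taylor polynomials at $y_0$. Then $H$ is holomorphic and bounded, and $|\omega|\asymp1$, on a fixed
torus-invariant complex neighbourhood of $\mathcal U$. We now argue as in \cite{Ne}. After the first step,
Cauchy's estimates give
\[
\sup|P'|\le Cr^{-2}\beta^2\sup|P|
\]
when the domain is shrunk by $r\ge C\beta$, as long as $Z,P=O(\beta^2)$. Take for $r$ a large multiple of
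$\beta$. Then every step halves $P$, so $Z$ remains $O(\beta^2)$, and we can make $c/\beta$ steps. Since
$\beta^{-1}\ge cC_1L$, the last $P$ is $O(b^2)$ if $C_1$ is large. By Cauchy's estimates on the remaining
domain, the $\sS$-seminorms of the generators have sums $O(\beta)$.

Finally, a smooth torus-invariant function is a smooth function of $(y',I)$, with bounds for its
derivatives.
\end{proof}

Write $E=f(y_0)\cdot I-V(y_0)+\gamma\tilde E$ and cut off $\tilde E$ outside $\mathcal U$. Let
$I_n=(b(2n_1+1),b(2n_2+1))$. In the Hermite basis the operator
\begin{equation}\label{B}
B=\bigoplus_{n_1,n_2\ge0}\Op_\hbar\bigl(E(\cdot,I_n)\bigr)
\end{equation}
differs from $\Op(E)$ by $O(b^2)$, by the functional calculus for the harmonic oscillator. On each block
$e^{itB/b}$ is a constant times $e^{it'\Op_\hbar(\tilde E)/\hbar}$ with $t'=t\varepsilon^2/\gamma$. So it
preserves $n$ and moves $y'$ by $O(|t'|)$. Therefore $B$ is a model up to a time
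\begin{equation}
T_1\asymp c\gamma\ell^{-2}.
\end{equation}

\section{Estimates}\label{s3}

\subsection{Estimates at regular points}

For a regular ball $\cB$ let $\cB^*$ be the concentric ball of radius $C\gamma$. For $T<T_1$ put
\[
\eta=b/T,\qquad\nu=(b/T\gamma)^{1/2};\qquad\text{then}\quad b\le\nu\le Cb^{1/4},\quad\eta\le\nu .
\]

\begin{proposition}\label{reg}
For the model $(\ref{B})$
\begin{gather}
J(T)\le Cb^2\gamma^{-4}\int_{\cB^*}\Bigl(1+T^{-1}\sum_{1\le k\le CT}\Lambda_k\Bigr)\kappa^{-1}dx,
\label{Jreg}\\
\Lambda_k=\min\bigl(b^{-1},\|k\sigma\|^{-1}\bigr)
+\nu b^{-1}\mathbf 1_{\{\|k\sigma\|\le Ck\varepsilon^2/\gamma\}}.\label{Lambda}
\end{gather}
\end{proposition}

\begin{proof}
(i) \emph{Reduction to a lattice sum.} Only the diagonal blocks of $\Op(m_0)$ contribute to $\cT_B$. Up to
$O(b^2)$ in the trace norm they are $\Op_\hbar(\bar m_0(\cdot,I_n))$. Extend $\bar m_0$ and $R$ to compactly
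supported functions of $I\in\bR^2$. Apply Proposition \ref{wkb} to $\tilde E$, with the Planck constant
$\hbar$ and the parameter $I$. With $u=\nu^{-1}\nabla_{y'}\tilde E$ and $\vartheta=T\varepsilon^2/\gamma\le c$
we find that $\cT_B(\phi((\lambda-\tau)/\eta))$ is, up to $O(b^2)$, a constant times
\[
b^2\sum_n\iint\hat\phi(t)\exp\Bigl(it\frac{E-\tau}\eta+it^3\vartheta^2\langle Nu,u\rangle\Bigr)
\mathsf c\,\bar m_0\Big|_{I=I_n}dt\,dy'.
\]
The gradient of the phase in $y'/\nu$ is $t(1+O(\vartheta^2))u$, and all derivatives of $u$ in
$(y'/\nu,I/\nu)$ are bounded. Integrating by parts in $y'$ we gain any power of $\langle u\rangle^{-1}$. After
that we include the second term of the phase in the amplitude; each derivative of this factor costs at most
$\langle u\rangle^2$. We obtain
\begin{equation}\label{sum}
b^2\int\sum_nG\Bigl(\frac{E(y',I_n)-\tau}\eta,I_n\Bigr)dy',\qquad
G(\lambda,I)=\int e^{it\lambda}\mathsf g(t,I)\,dt .
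\end{equation}
Here $\mathsf g$ depends also on $y'$, and is supported where $\frac12\le|t|\le2$ and $\bar m_0\ne0$. Any
prescribed number of its derivatives in $(t,I/\nu)$ are $O(\langle u\rangle^{-s})$, with $s$ as large as we
wish.

(ii) \emph{The lattice sum.} Fix $y'$ and let $E$ be given by (\ref{E}) for all $I\in\bR^2$. The curve
$E=\tau$ is a graph $I_1=b(2v+1)$ over the $I_2$-axis. Its slope is $-\sigma+O(\varepsilon^2/\gamma)$, and the
total variation of the slope is $O(\varepsilon^2/\gamma)$. Along the curve
\[
\frac{d(\nu u)}{dI_2}=\nabla_yf_2-\sigma\nabla_yf_1+O(\beta^2)=f_1\nabla_y\sigma+O(\beta^2).
\]
Since $\beta^2\ll\kappa$ and $\nu\ge b$, on this curve
\begin{equation}\label{weight}
\int\langle u\rangle^{-2}dI_2\le C\nu/\kappa,\qquad\sum_{n_2}\langle u\rangle^{-2}\le C\nu/\kappa b .
\end{equation}

In $G$ replace $I_n$ by the point $I^\flat$ of the curve with the same $I_2$, and replace
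$\lambda=(E-\tau)/\eta$ by $T\omega(n_1-v)$, where now $\omega=2\partial_{I_1}E(I^\flat)\asymp1$. As
$|I_n-I^\flat|\asymp\eta|\lambda|$, each term changes by
$O(\eta\nu^{-1}\langle\lambda\rangle^{-2}\langle u(I^\flat)\rangle^{-2})$. By (\ref{weight}) the total change is
$O(\kappa^{-1})$.

Next replace the sum over $n_1\ge0$ by the sum over $\bZ$ if $v\ge0$, and by $0$ if $v<0$. The error is
$O(\langle v\rangle^{-2})$, and its sum over $n_2$ is $O(1)$. By Poisson's formula
\[
\sum_{n_1\in\bZ}G\bigl(T\omega(n_1-v),I^\flat\bigr)=\frac{2\pi}{T\omega}\sum_{1\le|k|\le CT}
\mathsf g\Bigl(\frac{2\pi k}{T\omega},I^\flat\Bigr)e^{-2\pi ikv}.
\]
It remains to sum over the interval of those $n_2\ge0$ for which $v\ge0$. By (\ref{weight}), the amplitude
$\omega^{-1}\mathsf g$ has $\ell^1$-norm $O(\nu/\kappa b)$, while its maximum and total variation are
$O(\kappa^{-1})$. The increments of $kv$ are $-k\sigma+O(k\varepsilon^2/\gamma)$, with total variation
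$O(|k|\varepsilon^2/\gamma)$. If $\|k\sigma\|\ge C|k|\varepsilon^2/\gamma$, summation by parts bounds the partial
sums of $e^{-2\pi ikv}$ by $C\|k\sigma\|^{-1}$. So in every case the sum over $n_2$ is
$O(\kappa^{-1}\Lambda_{|k|})$. Integration in $y'$ gives (\ref{Jreg}).
\end{proof}

\begin{corollary}\label{regsum}
For a family of regular balls such that the $\cB^*$ have bounded overlap,
\begin{equation}
\sum_\cB\gamma^4\sum_{T<T_1}J(T)\le C(b\varepsilon^2+b^2L^2),\qquad
\sum_\cB\gamma^4\frac b{T_1}\le Cb\ell^2L .
\end{equation}
The factor $L$ in the second estimate is absent if the balls stay away from $\Xi$.
\end{corollary}

\begin{proof}
By (\ref{coarea}) the first term of (\ref{Lambda}) has the integral $O(L)$, and there are $O(L)$ values of
$T$. This gives $Cb^2L^2$. For the second term we claim that
\begin{equation}\label{near}
\int_{\{d\asymp\gamma\}}\mathbf 1_{\{\|k\sigma\|\le Ck\varepsilon^2/\gamma\}}\,\kappa^{-1}dx\le Ck\varepsilon^2
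\end{equation}
on the part of the zone covered by regular balls. The values of $\sigma$ in question lie within
$C\varepsilon^2/\gamma$ of fractions $j/k$. So Proposition \ref{geom} gives (\ref{near}) when
$\gamma\asymp1$, and also near $\Sigma$ and $\Upsilon$. Near $\Xi$ we have
$|\sigma-q_2/q_1|\asymp\gamma\gg\varepsilon^2/\gamma$. Hence $j/k\ne q_2/q_1$ and
$1/kq_1\le|j/k-q_2/q_1|\le C\gamma$. There are $O(k\gamma)$ such $j$, which proves (\ref{near}).

The contribution for given $\gamma$ and $T$ is therefore
$Cb\varepsilon^2\nu T=Cb\varepsilon^2(bT/\gamma)^{1/2}$. Its sum over $T<T_1$ is at most
$Cb^{3/2}\varepsilon$. The sum over the $O(L)$ dyadic values of $\gamma$ is at most
$Cb^{3/2}\varepsilon L\le C(b\varepsilon^2+b^2L^2)$.

The second sum in the statement is bounded by $Cb\ell^2\int d^{-1}dx$ over the regular balls. This integral
converges at $\Sigma$ and $\Upsilon$ and is $O(L)$ at $\Xi$.
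\end{proof}

\subsection{Estimates at resonances}

Here the actions are not conserved, and we use the drift averaged in time.

\begin{proposition}\label{res}
For a ball of radius $\gamma=\ell$ within the distance $C\ell L$ of $\Xi$ there is a model up to a time
$T_1\asymp c/\ell$ with $J(T)\le Cb\ell(1+L/T)$.
\end{proposition}

\begin{proof}
(i) \emph{The model.} Use case (ii) of Proposition \ref{pre} and drop the remainder. Let
$H_0=f(y_0)\cdot I-V(y_0)$. Cut off $a(y_0,\zeta)-H_0$ in $|\zeta|$, and $a(y,\zeta)-a(y_0,\zeta)$ in $|\zeta|$
and $y'$. This gives a $K$-invariant symbol $H=H_0+\ell H_1$ with $H_1\in\sS$, equal to $a+O(b^2)$ on
$\mathcal U$. Put $B=\Op(H)$ and $U(t)=e^{itB/b}$. The flow of $H_0$ is a rotation; it preserves $\sS$ and is
quantized exactly. Factoring it out, we see that (\ref{egorov}) holds in $\sS$ for $U(t)$ with $|t|\le c/\ell$,
and that $y'$ and $|\zeta|$ change little. So $B$ is a model.

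Choose a unit vector $e$ with $|\partial_e\sigma(y_0)|\ge c$, where $\partial_e$ acts in $y$. Let $D$ be the
derivative in the same direction in $y'$. It acts on operators as a commutator. The function $v=DH_1$ is
torus-invariant modulo $\ell\sS$, and on $\mathcal U$
\[
v=\partial_ef(y_0)\cdot I-\partial_eV(y_0)+O(\ell).
\]
Let $v_t$ be the symbol of $\int_0^1U(st)\Op(v)U(-st)\,ds$. It is $K$-invariant, and
\begin{equation}\label{drift}
DU(t)=\frac{i\ell t}b\Op(v_t)U(t).
\end{equation}
Since $ib^{-1}[B,\Op(v)]$ has a symbol in $\ell\sS$, we have $\partial_t^jv_t\in\ell\sS$ for $j\ge1$. So for
$|t|\asymp T$ we have $v_t=v+O(\ell T)$, and $Dv_t=O(\ell T)$ on $\mathcal U$.

(ii) \emph{Integration by parts in the trace.} Put $w=(v_t^2+\ell^2)^{-1}$ and $k=m_0v_tw$, so that
$m_0=\ell^2m_0w+kv_t$. From $\Tr D(\Op(k)U(t))=0$ and (\ref{drift}) we get
\[
\Tr\bigl(\Op(m_0)U(t)\bigr)=\Tr\bigl(\Op(r_t)U(t)\bigr),\qquad
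r_t=\ell^2m_0w+(kv_t-k\#v_t)+\frac{ib}{\ell t}Dk .
\]
Recall that $b\le\ell^2$, and note that $\nabla k=O(w)$. The composition formula gives
\begin{equation}\label{rt}
|\partial_t^j\partial_X^\alpha r_t|\le Cb^{-|\alpha|/2}W,\qquad
W=\Bigl(\ell^2w+\frac b{\ell T}w^{1/2}\Bigr)\bigl\langle b^{-1/2}\dist(X,\supp m_0)\bigr\rangle^{-s},
\end{equation}
for any $s$, where $X=(y/\varepsilon,\zeta)$. The weight $W$ is temperate at the scale $b^{1/2}$, and it changes
by a bounded factor when $t$ changes by $O(1)$.

Now $\cT_B(\phi(T(\lambda-\tau)/b))$ is $T^{-1}$ times an integral over $|t|\asymp T$. Split it smoothly into
$O(T)$ pieces of bounded length, and on each piece expand $r_t$ in a Fourier series in $t$. We get rapidly
convergent sums of traces $\Tr(\Op(r)\phi'(B))$, where $r$ satisfies (\ref{rt}) and
$|\phi'(\lambda)|\le C\langle(\lambda-\tau')/b\rangle^{-2}$ for some $\tau'$.

Let $\Gamma_X$ be the Gaussian coherent states. By (\ref{rt}),
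$|\langle\Op(r)\Gamma_Y,\Gamma_X\rangle|\le CW(X)\langle b^{-1/2}|X-Y|\rangle^{-s}$ for any $s$. Expanding the
trace in coherent states and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{coh}
J(T)\le Cb^2+C\sup_{t,\tau}\iint W\,\bigl\langle\rho_+(T_0(B-\tau)/b)\Gamma_X,\Gamma_X\bigr\rangle\,dy'\,d\zeta .
\end{equation}
The complement of $\mathcal U$ contributes a negligible amount.

(iii) \emph{The local density of states.} Put $\varrho=|\nabla H(X)|+b^{1/2}$. Let $|t|\le T_0$. After a harmless
cut-off of $H_0$, Proposition \ref{wkb} gives, up to a negligible term,
\[
\mathsf k(t):=e^{-itH(X)/b}\langle U(t)\Gamma_X,\Gamma_X\rangle
=\pi^{-4}\int e^{i(\Phi(t,X+b^{1/2}Y)-tH(X))/b}\,\mathsf c\,e^{-|Y|^2}dY .
\]
The $Y$-gradient of the phase is $tb^{-1/2}(1+O(t^2))\nabla H(X)+O(|Y|)$, and its higher $Y$-derivatives are
bounded. Integration by parts gives
$|\partial_t^j\mathsf k|\le C(\varrho b^{-1/2})^j\langle t\varrho b^{-1/2}\rangle^{-2}$ for $j\le2$. By the Fourier
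transformation, the scalar product in (\ref{coh}) is at most
\begin{equation}\label{ldos}
C\frac{b^{1/2}}\varrho\Bigl\langle\frac{H(X)-\tau}{b^{1/2}\varrho}\Bigr\rangle^{-2}+O(b^\infty).
\end{equation}

(iv) \emph{The integral in $\zeta$.} Fix $y'$. We claim that the image of the measure $d\zeta$ under
$\zeta\mapsto(H,v_t)$ has a bounded density. The matrix with the rows $f(y_0)$, $\partial_ef(y_0)$ has the
determinant $f_1^2\partial_e\sigma$. So after an affine change the map becomes $F_j=|\zeta_j|^2+r_j(\zeta)$,
$j=1,2$. The $r_j$ are small in $C^2$, because $\ell T\le c$. They vanish to the second order at $0$, because a
$K$-invariant function has no linear term.

On the cone $|\zeta_1|\le|\zeta_2|$ use the coordinates $(\zeta_1,\arg\zeta_2,F_2)$, whose Jacobian is $\asymp1$.
For fixed $\arg\zeta_2$ and $F_2$, the function $F_1$ of $\zeta_1$ has a Hessian $\ge1$ on the disc
$|\zeta_1|^2\le4F_2$. In polar coordinates about its minimum one sees that the set $\{s\le F_1\le s+s'\}$ has
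area at most $2\pi s'$. The other cone is treated in the same way, and the claim follows.

We have $\varrho^2\asymp\varrho'^2:=H-H|_{\zeta=0}+\varrho^2|_{\zeta=0}$. Taking $\varrho'$ as the variable, we see
that the integral of (\ref{ldos}) with respect to $dH$ is $O(b)$. The integral of $W$ with respect to $dv_t$ is
$O(\ell+bL/\ell T)$. Since $b\le\ell^2$, (\ref{coh}) gives the assertion.
\end{proof}

\subsection{Summary}

\begin{proposition}\label{weyl}
Estimates $(\ref{main})$ and $(\ref{main2})$ hold for $\cR^\W$.
\end{proposition}

\begin{proof}
Split $\psi$ smoothly according to the conditions (\ref{regular}). Subdivide the part where they hold by a Whitney
partition into regular balls, and the rest into balls of radius $\ell$. Every piece $\psi'$ equals
$\frac14((\varphi+\psi')^2-(\varphi-\psi')^2)$, where $\varphi$ is adapted and equal to $1$ on $\supp\psi'$. So the
previous results apply, and each ball enters $h^4\cR^\W$ with the weight $\gamma^4$.

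The zones $\dist(x,\Sigma)\lesssim\ell^{2/3}$ and $\dist(x,\Upsilon)\lesssim\ell^{1/2}$ have measure $O(\ell^2)$. By
Proposition \ref{short} they contribute $O(b\ell^2)$.

The regular balls contribute $O(b\ell^2L+b^2L^2)$, by Proposition \ref{taub} and Corollary \ref{regsum}. They
contribute $O(b\ell^2+b^2L^2)$ if $\supp\psi$ does not meet $\Xi$.

For a ball near $\Xi$, Propositions \ref{taub} and \ref{res} give $\cT_A(\theta(-\lambda))-\cT^\W=O(b\ell L)$. These
balls fill a set of measure $O(\ell L)$, so they contribute $O(b\ell^2L^2)$.
\end{proof}

\section{Calculations}\label{s4}

It remains to compare $\cE^\MW$ with $\cE^\W$. We have
\begin{equation}\label{MW-W}
h^4(\cE^\MW-\cE^\W)=(2\pi)^{-2}b^2f_1f_2\sqrt g\;\Delta\Bigl(\frac V{2bf_1},\sigma\Bigr),
\end{equation}
where
\[
\Delta(t,\sigma)=\#\bigl\{n_1,n_2\ge0:\ n_1+\tfrac12+\sigma(n_2+\tfrac12)\le t\bigr\}-\frac{t_+^2}{2\sigma}.
\]
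This vanishes for $t\le0$. For $t>0$ sum over $n_1$ and apply the midpoint rule to the linear part. With
$\mathsf s(x)=\frac12-\{x\}=\sum_{k\ge1}(\pi k)^{-1}\sin2\pi kx$ we obtain
\begin{equation}\label{saw}
\Delta(t,\sigma)=\sum_{0\le n<N}\mathsf s\bigl(t+\tfrac12-\sigma(n+\tfrac12)\bigr)+O(1)
\end{equation}
for any integer $N=t/\sigma+O(1)$.

\begin{proof}[Proof of Theorem \ref{upper}]
The inequalities of Koksma and of Erd\H os--Tur\'an \cite[Ch.~2]{KN} give
\[
\Bigl|\sum_{n<N}\mathsf s(x_n)\Bigr|\le\frac{CN}{N'}+C\sum_{k\le N'}\frac1k\Bigl|\sum_{n<N}e^{2\pi ikx_n}\Bigr|
\]
for any real $x_n$ and any integer $N'\ge1$. In our case $N\le C/b$, and we take $N'\asymp1/b$. Hence
\[
|\Delta|\le C+C\sum_{k\le C/b}k^{-1}\min\bigl(b^{-1},\|k\sigma\|^{-1}\bigr).
\]
By (\ref{coarea}), $h^4\int|\cE^\MW-\cE^\W|\,|\psi|\,dx\le Cb^2L^2$. Together with Proposition \ref{weyl} this proves
the theorem.
\end{proof}

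\section{Sharpness}\label{s5}

We take $V$ close to $f_1$ and $\varepsilon^2=\varsigma b$ with $1\le\varsigma\le2$. Then $\mu^3h=1/\varsigma$. For
fixed $b$ the expression (\ref{MW-W}) does not depend on $\varsigma$. We show that its integral can be of order
$b^2L^2$, while $h^4\cR^\W=O(b^2L)$ for some $\varsigma$.

\subsection{The shift of the Landau levels}

Let $\bar x=x(\bar y)\notin\Sigma\cup\Upsilon\cup\Xi$ be an interior point of $\Omega$, and let $V=f_1$ near
$\bar x$. In case (i) of Proposition \ref{pre} the leading symbol $f\cdot I-f_1$ vanishes identically for $I=(1,0)$.
Let $\mathsf w$ be the value of $a_2$ at $y=\bar y$, $I=(1,0)$.

\begin{proposition}\label{shift}
The potentials $(V_j)$ which satisfy $(\ref{G1})$, $(\ref{G2})$ and have $\mathsf w\ne0$ at some such point are dense.
\end{proposition}

\begin{proof}
Start from a generic potential and any such point. Use linear coordinates centred at $\bar x$ as in the proof of
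Proposition \ref{geom}, and a gauge with $V_j(0)=0$. Add to $\sum V_j\,dx_j$ the form
\[
\tfrac s4(x_1^2+x_2^2)(x_1\,dx_2-x_2\,dx_1)
\]
with a small $s\ne0$, and mark the new objects by a prime. This adds $s(x_1^2+x_2^2)\,dx_1\wedge dx_2$ to $F$, and
$s(x_1^2+x_2^2)+O(|x|^3)$ to $f_1=V$. The new potential is generic, and $\bar x$ is still admissible. On bounded sets
of $(z,\xi)$
\[
a'=a+\varepsilon^2\dot a+O(\varepsilon^3),\qquad
\dot a=-s(z_1^2+z_2^2)\bigl(\tfrac12(z_1p_2-z_2p_1)+1\bigr).
\]

Write $f_1$ for $f_1(0)$ and put $T=\pi/f_1$. Let $\Gamma$ be the $T$-periodic loop $y=\bar y$, $I=(1,0)$, run along the
flow of $f_1I_1$. It satisfies Hamilton's equations for $a$ up to $O(\varepsilon^2)$. The action
$\mathcal A_a(\Gamma)=\int_0^T(\xi\cdot\dot z-a)\,dt$ is a canonical invariant, so
\[
\mathcal A_a(\Gamma)=\pi-\varepsilon^2T\mathsf w+O(\varepsilon^3),\qquad
\mathcal A_{a'}(\Gamma')=\pi-\varepsilon^2T\mathsf w'+O(\varepsilon^3).
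\]
On bounded sets the normalizing maps are linear up to $O(\varepsilon)$. So, after shifts in time, both loops are
$O(\varepsilon)$-close in $C^1$ to the same cyclotron orbit of the constant field, namely
\[
z_1^2+z_2^2=f_1^{-1},\qquad z_3=z_4=0,\qquad p=f_1(z_2,-z_1,0,0).
\]
On this orbit $\dot a=-s/2f_1$.

The differential of $\mathcal A_a$ is $O(\varepsilon^2)$ at both $\Gamma$ and $\Gamma'$. The trapezoid rule along the
segment between them gives $\mathcal A_a(\Gamma')=\mathcal A_a(\Gamma)+O(\varepsilon^3)$. Comparing the two actions we
obtain $\mathsf w'-\mathsf w=-s/2f_1\ne0$. So one of $\mathsf w$, $\mathsf w'$ is not zero.
\end{proof}

Fix such a potential and such a point. Let $\psi=\varphi^2$, where $\varphi(\bar x)\ne0$ and $\varphi$ is supported in a
sufficiently small neighbourhood of $\bar x$.

\begin{proposition}\label{average}
There is $l_0$ with the following property. If $V$ is close enough to $f_1$ in $C^{l_0}$ near $\bar x$ and $b$ is small,
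then $h^4|\cR^\W|\le Cb^2L$ for some $\varsigma\in[1,2]$.
\end{proposition}

\begin{proof}
All our estimates involve finitely many derivatives of $V$; this defines $l_0$. The function $\varphi$ is adapted to one
regular ball with $\gamma\asymp1$, and we can take $T_1\asymp1/b$ independent of $\varsigma$. By (\ref{Jreg}) and
(\ref{near}), $J(T)\le Cb^2L$. So by (\ref{tauber}), up to a constant factor and to $O(b^2L)$, the quantity $h^4\cR^\W$ is
the real part of the sum over $T<T_1$ of the expressions (\ref{sum}) with $\tau=0$. This real part is continuous in
$\varsigma$. It therefore suffices to show that its mean against a smooth probability density on $(1,2)$ is $O(b^2L)$.

We have $E=f\cdot I-V+\varsigma b\,a_2+\dots$, so $\partial_\varsigma^jE=O(b)$ and $\partial_\varsigma^ju=O(b/\nu)=O(1)$ for
$j\ge1$. Also $\vartheta$ and $\hbar$ are proportional to $\varsigma$. Hence the derivatives of $\mathsf g$ in $\varsigma$
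satisfy the same bounds as $\mathsf g$.

Since $\nabla\sigma\ne0$ and $V$ is close to $f_1$, outside a small neighbourhood of $I=(1,0)$ either $|E|\ge c$ or
$|\nabla_yE|\ge c$. That region contributes a negligible amount to (\ref{sum}), and we remove it by a smooth cut-off in $I$.
In the remaining region $|a_2|\ge c$, because $a_2$ is a polynomial in the derivatives of $V$ with smooth coefficients and
$\mathsf w\ne0$. The phase $tE/\eta$ has the $\varsigma$-derivative $tT(a_2+O(\varepsilon))$. One integration by parts in
$\varsigma$ gives $T^{-1}$ times a mean of expressions of the form (\ref{sum}). By part (ii) of the proof of Proposition
\ref{reg} and by (\ref{near}), this is $O(b^2L/T)$. The sum over $T$ is $O(b^2L)$.
\end{proof}

\subsection{Tuning the potential}

Near $\bar x$ let $V=f_1\,(1+G(\sigma))$, and extend $V$ to a smooth bounded function. By (\ref{MW-W})
\begin{equation}\label{N}
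h^4(\cR^\W-\cR^\MW)=b^2\cN_b(G),\qquad
\cN_b(G)=\int\Delta\Bigl(\frac{1+G(\sigma)}{2b},\sigma\Bigr)\varpi(\sigma)\,d\sigma .
\end{equation}
Here $\varpi\ge0$ is a fixed smooth function, positive on some closed interval $Y\subset(0,1)$.

\begin{proposition}\label{tune}
For every interval $Y'\subset Y$ and every $l\ge1$ there is $c>0$ such that for all small $b$ there are
$G_\pm\in C_0^\infty(Y')$ with $\|G_\pm\|_{C^l}\le b^{1/2}$ and $\cN_b(G_+)-\cN_b(G_-)\ge cL^2$.
\end{proposition}

\begin{proof}
Let $Y''$ be the middle third of $Y'$, and let $\chi'\in C_0^\infty(Y')$ satisfy $0\le\chi'\le1$ and $\chi'=1$ near $Y''$. Put
$N_0=b^{-1/(20l)}$ and $t_0=1/2b$. For every fraction $j/k\in Y''$ in lowest terms with $k\le N_0$ choose a smooth function
$0\le\chi_{jk}\le1$ such that
\[
\chi_{jk}=1\ \text{ for }N_0^{-4}\le\sigma-j/k\le N_0^{-3},\qquad
\supp\chi_{jk}\subset\{\tfrac12N_0^{-4}\le\sigma-j/k\le2N_0^{-3}\},
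\]
and whose $r$-th derivative is $O(N_0^{4r})$. The fractions are $N_0^{-2}$ apart, so these supports are disjoint. On $[0,1]$
consider the probability densities
\[
\pi_\pm(\sigma,z)=1\mp\tfrac12\sum_{j,k}(-1)^j\chi_{jk}(\sigma)\cos2\pi k(t_0+z+\tfrac12).
\]
Define $z_\pm(\sigma,s)$ for $0\le s\le1$ by $\int_0^{z_\pm}\pi_\pm\,dz=s$, and put
$G_\pm^s=2b\,\chi'(\sigma)z_\pm(\sigma,s)$. Since $\pi_\pm\ge\frac12$, the implicit function theorem gives
$\|G_\pm^s\|_{C^l}\le C_lbN_0^{5l}\le b^{1/2}$.

Outside the supports of the $\chi_{jk}$ we have $G_+^s=G_-^s$, and on them $\chi'=1$. Therefore
\[
\int_0^1\bigl(\cN_b(G_+^s)-\cN_b(G_-^s)\bigr)ds=\int\!\!\int_0^1\Delta(t_0+z,\sigma)(\pi_+-\pi_-)\,dz\;\varpi\,d\sigma .
\]
Use (\ref{saw}) with $N=\lfloor t_0/\sigma\rfloor$. The integral in $z$ selects the $k$-th harmonic of $\mathsf s$. Further,
\[
\sum_{0\le n<N}\sin2\pi k\sigma(n+\tfrac12)=\frac{1-\cos2\pi k\sigma N}{2\sin\pi k\sigma},
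\]
and $\sin\pi k\sigma$ has the sign $(-1)^j$ on $\supp\chi_{jk}$. So the double integral equals
\begin{equation}\label{gain}
\sum_{j,k}\int\chi_{jk}\,\frac{1-\cos2\pi k\sigma N}{4\pi k\,|\sin\pi k\sigma|}\,\varpi\,d\sigma+O(1).
\end{equation}

The integer $N$ is constant on intervals of length $\asymp b\ll N_0^{-4}$. On each of them $k\sigma N$ grows linearly by
$kt_0/(N+1)\ge\frac12$, because $k\sigma\ge j\ge1$. So the mean of $1-\cos2\pi k\sigma N$ over each of them is at least
$1-2/\pi$. As $|\sin\pi k\sigma|\le\pi k(\sigma-j/k)$, the term $(j,k)$ of (\ref{gain}) is at least $ck^{-2}\log N_0$.

For a given $k$ the number of admissible $j$ is $|Y''|\,\phi(k)+O(k^{1/2})$, where $\phi$ is Euler's function. Also
$\sum_{k\le N_0}\phi(k)k^{-2}\asymp\log N_0$. Thus (\ref{gain}) is at least $c\log^2N_0\asymp L^2$, and some $s$ gives the
required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
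(i) We may assume $l\ge l_0$. One of the functions $G_\pm$ of Proposition \ref{tune} satisfies
$|\cN_b(G)|\ge\frac c2L^2$. Choose $\varsigma$ by Proposition \ref{average} and use (\ref{N}).

(ii) We construct inductively disjoint closed intervals $Y_i\subset Y$, numbers $b_i\to0$ and functions
$G_i\in C_0^\infty(Y_i)$. Suppose that they are given for the indices less than $i$. Choose $Y_i$, leaving room for further
intervals, with $|Y_i|\le2^{-i}b_{i-1}$ (here $b_0=1$). Apply Proposition \ref{tune} to $Y_i$ with $l=l_0+i$, and call the
constant $c_i$. Take $b_i<b_{i-1}$ so small that $b_i^{1/2}\le2^{-i}c$, and that for $b=b_i$
\[
c_iL^2\ge2i\bigl(L+\omega(h)\bigr)\qquad\text{whenever }b^{3/2}\le h\le2b^{3/2}.
\]
Since the supports are disjoint, adding $G_1+\dots+G_{i-1}$ to $G_\pm$ does not change the difference
$\cN_{b_i}(G_+)-\cN_{b_i}(G_-)$. So we can take for $G_i$ one of $G_\pm$ in such a way that
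$|\cN_{b_i}(G_1+\dots+G_i)|\ge\frac12c_iL^2$.

The series $G=\sum G_i$ converges in $C^\infty$, and $G$ is small in $C^{l_0}$. The intervals chosen after the $i$-th step have
total length at most $b_i$, and $|\Delta|\le C/b_i$ by (\ref{saw}). So they change $\cN_{b_i}$ by $O(1)$. For $b=b_i$ choose
$\varsigma$ by Proposition \ref{average}; then $h=\varsigma^{1/2}b_i^{3/2}$. By (\ref{N}),
\[
\mu^{-2}h^2|\cR^\MW|\ge i\bigl(L+\omega(h)\bigr)-CL\ge i\,\omega(h)
\]
for large $i$. It remains to note that $\mu^{-1}h^{-3}=\varsigma\mu^2h^{-2}$.
\end{proof}

\end{document}
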